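\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hr}{\bar{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\eps}{\varepsilon}

\title{Universal random number generation\\ from stationary sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic random number generators (RNGs) whose input is an
unknown stationary source over a finite alphabet, with no assumption on
memory or mixing, and whose output must approach uniformity in variational
distance. We show that stationarity can take the place of a random seed. For
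each rate $R$, one polynomial-time RNG turns $n$ symbols of any ergodic source
of entropy rate above $R$ into $Rn$ asymptotically uniform bits. The bits are
also asymptotically independent of the infinite past, and of any stationary
side information that leaves the conditional entropy rate above $R$. For each
$\gamma>0$, one fixed to variable-length RNG comes within $\gamma$ of the
entropy rate of every stationary source, and is perfect, for large $n$, on
every finite memory source. In contrast with universal compression,
$\gamma=0$ is impossible. Finally, Santha--Vazirani sources, from which not
even one bit can be extracted in general, yield linearly many bits if they
are stationary, and the best worst-case distance to uniformity is $n^{-1/2}$
up to a logarithmic factor.
\end{abstract}

\section{Introduction}
Ever since von Neumann showed how to obtain fair bits from a coin of unknown
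bias~\cite{vN}, a central question on random number generation has been how
little needs to be known about the input. In this paper, a \emph{random
number generator} (RNG) is a deterministic map from a finite sample of a
source to an integer in a range $\{0,\ldots,M-1\}$. The sample length $n$ and
the range may both be fixed. Alternatively, the range may depend on the
sample (the \emph{fixed to variable-length} case, or FVR), or the range may
be fixed and the sample length variable (the VFR case). An RNG is
\emph{perfect} for a source if, given $M$, its output is exactly uniform.

For sources of finite memory, the problem is well understood. Perfect RNGs
that need no knowledge of the transition probabilities were given by
Elias~\cite{Elias}, Blum~\cite{Blum}, and Zhou and Bruck~\cite{ZB}. Seroussi
and Weinberger~\cite{SW} determined the optimal ones, and their expected
lengths up to an additive constant, for every Markov order. They also built a
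\emph{twice-universal} FVR, which does not know the order, and whose distance
to uniformity vanishes on every finite memory source.

In lossless compression, the next step is the class of all stationary ergodic
sources, on which a single code attains the entropy rate. For RNGs, this step
has been taken only in part. If the source is known, every rate below the
entropy rate is achievable with vanishing variational distance~\cite{VV}. If
it is unknown, Visweswariah, Kulkarni, and Verd\'u~\cite{VKV} showed that the
Lempel--Ziv algorithm is a universal RNG in the sense of \emph{normalized
divergence}, and Garivier~\cite{Gar} recently proved a result of this kind for
an extension of Peres's procedure. That criterion allows the entropy of the
output to fall $o(n)$ bits short of its length, so it is met, for instance,
by a string whose first $\sqrt n$ bits are constant. Variational distance has
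been obtained in~\cite{ZB2} by adding a \emph{seed} of independent fair bits.
We are not aware of an earlier way to dispense with the seed on the class of
all ergodic sources of positive entropy.

We show that no seed is needed, and we determine what its absence costs. In
Section~\ref{sec:seed}, we cut the time axis into cells of length about $L$,
by a rule that looks only at nearby symbols and commutes with the shift. By
stationarity, the position of the observer within its cell is uniform, given
the whole realization as seen from the start of the cell. This position is a
seed of about $\log L$ bits.\footnote{All logarithms are binary.} It is too
short for extraction from an arbitrary block of length proportional to $L$,
but it suffices for a block whose entropy is within $o(L)$ of the maximum.

In Section~\ref{sec:univ}, we show that ergodicity supplies such a block.
This gives a polynomial-time RNG of any prescribed rate $R$ that works for
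every ergodic source of entropy rate above $R$, even against side information
(Theorem~\ref{thm:main}). When nothing is known about the entropy, we obtain,
for every $\gamma>0$, an FVR that loses at most $\gamma$ bits per symbol on
every stationary source and is eventually perfect on every finite memory
source (Theorem~\ref{thm:fvr}), as well as a VFR counterpart. We then prove
that the loss cannot be removed (Theorem~\ref{thm:generic}). Any FVR that
attains the entropy rate on all finite memory sources, including the
twice-universal FVR of~\cite{SW}, has distance to uniformity tending to one,
along a subsequence, on a generic source with continuous conditional
probabilities. Thus, in variational distance, the entropy rate can be
approached universally but cannot be attained.

In Section~\ref{sec:uniform}, we ask for guarantees that are uniform over a
class. We consider stationary sources in which each block of $\ell$ symbols
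has min-entropy at least $h\ell$ given the past. At any fixed rate below $h$,
the optimal worst-case distance to uniformity is $\sqrt{\ell/n}$, up to a
logarithmic factor (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

The last result bears on the computer science literature on \emph{randomness
extractors}~\cite{Vad}. Without stationarity, these are the sources of Santha
and Vazirani~\cite{SV} (for $\ell=1$) and of Chor and Goldreich~\cite{CG},
the standard examples for which no deterministic function produces even one
nearly fair bit. Known positive results restrict the set of conditional
distributions~\cite{BEG} or the memory of the source~\cite{KRVZ}. We allow
unbounded memory and any conditional distributions that meet the min-entropy
bound, and require only that the law be shift invariant. Several of our tools
are borrowed. The cells are a finite version of the markers of ergodic
theory~\cite{Kri}, and we compute them by symmetry-breaking methods of
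distributed computing~\cite{Lin,AGLP}. Seeding an early part of a source with
bits drawn from a later part goes back to~\cite{CG,NZ}, and expander walks
serve as extractors with linearly many seeds in~\cite{Zuc}.

\section{Definitions and preliminaries}

\subsection{Sources and distance to uniformity}
Let $\A$ be an alphabet of size $\alpha\ge2$, let $x_i^j=x_i\ldots x_j$, and
let $[t]=\{0,\ldots,t-1\}$. When a binary input is called for, each symbol is
written with $\lceil\log\alpha\rceil$ bits. A \emph{source} is a stationary
process $\omega=(X_i,Z_i)_{i\in\mathbb Z}$, where $X_i\in\A$ and the
\emph{side information} $Z=(Z_i)$ takes values in a standard Borel space. An
RNG sees only $X$. A source without side information is one with constant
$Z$. The source is \emph{ergodic} if $\omega$ is. We denote the shift by
$\sigma$, so that $(\sigma\omega)_i=\omega_{i+1}$.

Let $V=(X_{-\infty}^0,Z)$, and fix a version of the conditional law of $X_1$
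given $V$. Through the chain rule, it defines the conditional probability
$P_v(w)$ that $X_1^b=w$ given $V=v$, for every $b$. With
$\iota=-\log P_V(X_1)$, we have
\begin{equation}\label{eq:chain}
-\log P_V(X_1^b)=\sum_{i=0}^{b-1}\iota\circ\sigma^i .
\end{equation}
The (conditional) \emph{entropy rate} is $\Hr=\E\,\iota$. For an ergodic
source, an integrable $f$, and a constant $C$, the ergodic theorem for
$\sigma$ and $\sigma^{-1}$ gives, almost surely,
\begin{equation}\label{eq:erg}
\max_{-CL\le i\le j\le CL}\Bigl|\sum_{s=i}^{j-1}f\circ\sigma^s-(j-i)\E f\Bigr|
=o(L).
\end{equation}

By \emph{distance} we always mean variational distance (half the $L_1$
distance). For a variable $Y$ with a finite range, $d(Y|W)$ denotes the
expected distance between the conditional law of $Y$ given $W$ and the
uniform law on that range. The range may depend on $W$. Replacing $W$ by a
function of $W$ that still determines the range cannot increase $d(Y|W)$.

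An FVR $\F_n$ is a pair of maps $\M,\rho$ on $\A^n$ with
$\rho(x)\in[\M(x)]$. Its output length is $\log\M$, and its distance to
uniformity is
\[
d(\F_n)=d\bigl(\rho(X_1^n)\,\big|\,\M(X_1^n)\bigr).
\]
The measure used in~\cite{SW} lies between $2d(\F_n)$ and $4d(\F_n)$. Notice
that $d(\F_n)$ is the distance between two linear images of the law of
$X_1^n$, namely, the actual law of $(\M,\rho)$ and the ideal one. It is
therefore convex and $2$-Lipschitz in that law. For $\T\subseteq\A^n$ and
$M_0>0$, comparing the two probabilities of the set
$\{(\M(x),\rho(x)):x\in\T,\ \M(x)\ge M_0\}$ gives
\begin{equation}\label{eq:count}
d(\F_n)\ge P\bigl(X_1^n\in\T,\ \M(X_1^n)\ge M_0\bigr)-|\T|/M_0 .
\end{equation}

\subsection{Extractors and expander walks}
A variable has \emph{min-entropy} at least $k$ if no value has probability
above $2^{-k}$. A map $\Ext:\{0,1\}^N\times[t]\to\{0,1\}^m$ is a \emph{strong
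$(k,\eps)$-extractor} if $d(\Ext(Y,I)|I)\le\eps$ whenever $Y$ has min-entropy
at least $k$ and $I$ is uniform and independent of $Y$. We use three known
results.

\begin{fact}\label{f:ext}
Strong $(k,\eps)$-extractors, with $t$ a power of two, exist for the
following parameters, provided $k\le N$.
\begin{itemize}
\item[(i)] $t=O(N/\eps^2)$ and $k=m+2\log(1/\eps)+O(1)$
\cite{RT},~\cite[Ch.~6]{Vad}.
\item[(ii)] $\log t=O(\log^3(N/\eps))$ and $k=m+O(\log^3(N/\eps))$. These
are computable in time polynomial in $N/\eps$, and are linear over
$\mathbb F_2$ for each seed~\cite{RRV}.
\end{itemize}
\end{fact}

In (ii), we may assume that each seed gives a surjective map
(cf.~\cite{Che}). Indeed, for a seed that does not, the output is at distance
at least $1/2$ from uniform for every input. Replacing all such maps by a
coordinate projection thus at most doubles the error.

\begin{fact}[\cite{BIW}]\label{f:biw}
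For every $\delta>0$ there are constants $C$ and $c>0$, and polynomial-time
maps $(\{0,1\}^N)^C\to\{0,1\}^N$, whose output is within distance $2^{-cN}$
of uniform, for large $N$, whenever the $C$ inputs are independent and each
has min-entropy at least $\delta N$.
\end{fact}

\begin{fact}\label{f:walk}
There is a constant $c_0>0$ and, for every even $u$, an $8$-regular graph on
$\{0,1\}^u$ with polynomial-time computable neighbors, with the following
property. Let $y_0,\ldots,y_{t-1}$ be a random walk from a uniform vertex,
and let $\psi_i:\{0,1\}^u\to[-1,1]$, $i\in[t]$, have mean zero. Then
\[
P\Bigl(\frac1t\sum_i\psi_i(y_i)>\eps\Bigr)\le2\cdot2^{-c_0\eps^2t}.
\]
\end{fact}

Fact~\ref{f:walk} is the Chernoff bound of~\cite{Hea}, applied to the
Margulis--Gabber--Galil expanders~\cite[Sec.~8]{HLW}. The following standard
lemma reduces our task to that of finding a seed.

\begin{lemma}\label{lem:bulk}
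Let $Y$ and $\Lambda$ be functions of $W$, with $Y\in\{0,1\}^N$, and let
$\Ext$ be a strong $(k,\eps)$-extractor, $k\le N$, that takes its seed from
the first bits of a string $U$. Here $N$, $k$, and $\Ext$ may depend on
$\Lambda$. Then
\[
d(\Ext(Y,U)|\Lambda)\le d(U|W)+\eps+P\bigl(P(Y|\Lambda)>2^{-k}\bigr).
\]
\end{lemma}
\begin{IEEEproof}
Replacing $U$ by an independent uniform string moves the law of $(W,U)$ by
$d(U|W)$, and does not affect the law of $\Lambda$. Given $\Lambda$,
redistributing the mass of the values of $Y$ that have probability above
$2^{-k}$ yields a law of min-entropy at least $k$, to which the extractor
applies.
\end{IEEEproof}

\section{Stationarity as a source of seeds}\label{sec:seed}

\subsection{A local partition of the time axis}
Fix integers $L\ge2$ and $a\ge1$. Call two integers \emph{neighbors} if they
are distinct and differ by less than $L$. Let $p$ be the least prime above
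$\max\{\alpha,2La\}$, and let $B=2\lceil\log p\rceil$. Given
$x\in\A^{\mathbb Z}$, let $f_i$ be the polynomial over $\mathbb F_p$, of
degree less than $a$, whose coefficients are the symbols of $x_i^{i+a-1}$.
The next procedure partitions $\mathbb Z$ into intervals, called
\emph{cells}.

\emph{Procedure C\/}:
\begin{enumerate}
\item For each $i$, let $z_i$ be the least element of $\mathbb F_p$ at which
$f_i$ differs from $f_j$ for all neighbors $j$ of $i$ with $f_j\ne f_i$. The
\emph{color} of $i$ is $(z_i,f_i(z_i))$, written with $B$ bits.
\item Initially, all integers are alive. In round $s=1,\ldots,B$, remove
every live integer whose $s$th color bit is $1$ and which has a live
neighbor whose $s$th color bit is $0$.
\item For consecutive survivors $i<j$, cut cells of length $L$ off the left
end of $\{i,\ldots,j-1\}$ until fewer than $2L$ positions remain. These form
one more cell.
\end{enumerate}

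The proof of the following lemma is in Appendix~\ref{app:cells}.

\begin{lemma}\label{lem:cells}
Procedure C is well defined and commutes with the shift. Every cell is
shorter than $2L$, and a cell $\{i,\ldots,j-1\}$ that is shorter than $L$
satisfies $x_i^{i+a-1}=x_j^{j+a-1}$. The cell containing $1$ is computable in
polynomial time from $x_{1-r_0}^{r_0}$, where $r_0=4BL+a$.
\end{lemma}

Apply Procedure C to $X$. Let $G$ be the length of the cell containing $1$,
and let $1-S$ be its first element. We call $S\in[G]$ the \emph{offset}.

Short cells are rare. If $G<L$, then, for some $j\in\{2,\ldots,L\}$ and some
period smaller than $L$, the block $X_j^{j+a-1}$ is the periodic continuation
of the symbols preceding it. For each of these fewer than $L^2$ choices, the
block must take one particular value, determined by its past. Hence,
by~\eqref{eq:chain}, for every $\kappa>0$,
\begin{equation}\label{eq:short}
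P(G<L)\le L^22^{-\kappa}
+P\Bigl(\min_{2\le j\le L}\sum_{i=j-1}^{j+a-2}\iota\circ\sigma^i<\kappa\Bigr).
\end{equation}

\subsection{Using the offset}
Let $t\le L$ and $\Phi:\A^b\times[t]\to\{0,1\}^u$. We apply $\Phi$ to the
block that begins with the cell, using the offset as second argument:
\begin{equation}\label{eq:U}
U=\Phi\bigl(X_{1-S}^{b-S},\,S\bmod t\bigr).
\end{equation}
The string $U$ is a function of $X_{1-r}^r$, where $r=r_0+b+2L$. A
\emph{test} is a sequence $\psi=(\psi_i)_{i\in[t]}$ of mean-zero functions
from $\{0,1\}^u$ to $[-1,1]$. Its \emph{bad set} is
\[
\B(\psi,\eps)=\Bigl\{w\in\A^b:\frac1t\sum_{i\in[t]}\psi_i(\Phi(w,i))>\eps\Bigr\}.
\]
All our positive results rest on the following lemma.

\begin{lemma}\label{lem:key}
Let $\G$ be an event of the form $\{X_1^b\in\G_V\}$. Assume that, for almost
every $v$, every test $\psi$ satisfies
$P_v(\G_v\cap\B(\psi,\eps))\le\beta$. Then
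\begin{align*}
d\bigl(U\,|\,X_{-\infty}^{-2L},Z\bigr)\le{}&2\eps+2L^2\beta+P(G<L)\\
&+P\bigl(\sigma^{-s}\omega\notin\G\text{ for some }s\in[2L]\bigr).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $g(\omega)$ be the length of the cell that starts at $1$, or zero if no
cell starts there. Then $S=s$ if and only if $g(\sigma^{-s}\omega)>s$.
Summing over $s$ and using stationarity, as in Kac's return time
formula~\cite{Kac}, we obtain, for every bounded measurable $\Theta$,
\begin{equation}\label{eq:kac}
\E\,\Theta(\sigma^{-S}\omega,S)=\E\sum_{s=0}^{g-1}\Theta(\omega,s).
\end{equation}
In particular, $\E g=1$, $\E[g\mathbf 1_{g<L}]=P(G<L)$, and
$\E[g\mathbf 1_{\G^c}]=P(\sigma^{-S}\omega\notin\G)$.

Let $\tilde V=V(\sigma^{-S}\omega)$. The pair $(\tilde V,S)$ determines
$(X_{-\infty}^{-2L},Z)$, so it suffices to bound $d(U|\tilde V,S)$. Let
$\phi_{v,s}$ be the indicator of the set of strings whose conditional
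probability, given $(\tilde V,S)=(v,s)$, exceeds $2^{-u}$, minus the mean of
this indicator over $\{0,1\}^u$. By~\eqref{eq:kac},
\begin{align}
d(U|\tilde V,S)&=\E\,\phi_{\tilde V,S}(U)\nonumber\\
&=\E\sum_{s=0}^{g-1}\phi_{V,s}\bigl(\Phi(X_1^b,s\bmod t)\bigr).\label{eq:sum}
\end{align}
For $L\le j<2L$, define
\[
\psi^{v,j}_i=\frac{t}{2j}\sum_{s\in[j],\;s\bmod t=i}\phi_{v,s},\qquad i\in[t].
\]
This is a test, since each sum has at most $\lceil j/t\rceil\le2j/t$ terms.
The inner sum in~\eqref{eq:sum} is always at most $g$. It is at most
$2\eps g$ if $g\ge L$ and $X_1^b\notin\B(\psi^{V,g},\eps)$. Therefore,
\eqref{eq:sum} is at most
\begin{multline*}
2\eps\,\E g+\E[g\mathbf 1_{g<L}]+\E[g\mathbf 1_{\G^c}]\\
+\sum_{j=L}^{2L-1}j\,P\bigl(X_1^b\in\G_V\cap\B(\psi^{V,j},\eps)\bigr).
\end{multline*}
Each probability in the last sum is at most $\beta$, and the claim follows.
\end{IEEEproof}

\section{Universal RNGs for stationary sources}\label{sec:univ}

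\subsection{Generation at a prescribed rate}
Lemma~\ref{lem:key} offers at most $L$ seed values. Moreover, we cannot take
$b=o(L)$, since the symbols next to a cell boundary need not be typical of an
ergodic source. An extractor needs at least of the order of $(N-k)/\eps^2$
seed values~\cite{RT}, so we first compress the block to one whose entropy
deficiency is $o(L)$. This can be done without a seed, because consecutive
blocks of an ergodic source share only $o(L)$ bits of information.

\begin{lemma}\label{lem:seed}
Let $0<R<\log\alpha$. For each large $L$ there is a string $U$ of
$2\lfloor L/4\rfloor$ bits, computable in polynomial time from $X_{1-r}^r$,
where $2L\le r=O(L\log L)$, such that
\[
\lim_{L\to\infty}d\bigl(U\,|\,X_{-\infty}^{-2L},Z\bigr)=0
\]
for every ergodic source with $\Hr>R$.
\end{lemma}
\begin{IEEEproof}
Fact~\ref{f:biw}, with $\delta=R/\lceil\log\alpha\rceil$, gives constants $C$
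and $c_1>0$, and a map $F:(\A^L)^C\to\{0,1\}^L$ whose output is within
$2^{-c_1L}$ of uniform on independent inputs of min-entropy at least $RL$.
Set $a=L$, $b=CL$, $u=2\lfloor L/4\rfloor$, and $t=\lfloor L/6\rfloor$. The
first $u+3(t-1)\le L$ bits of $F(w)$ describe a walk $y_0,\ldots,y_{t-1}$ in
the graph of Fact~\ref{f:walk}. Let $\Phi(w,i)=y_i$, and define $U$
by~\eqref{eq:U}.

Fix an ergodic source with $\Hr>R$, and fix $\eps>0$. Choose $\eta>0$ with
$2C\eta<\min\{c_1,\,c_0\eps^2/7\}$. By martingale convergence, there is a $k$
such that $\iota_k=-\log P(X_1|X_{1-k}^0,Z)$ has mean below $\Hr+\eta$. For
$1\le i\le C$, let $W_i=X_{(i-1)L+1}^{iL}$. Let $Q_{i,Z}$ be the law on
$\A^L$ under which the first $k$ symbols are uniform, and each later symbol
follows the conditional law of the corresponding symbol of $W_i$ given its
$k$ predecessors and $Z$. Then
\[
-\log Q_{i,Z}(W_i)=k\log\alpha+\sum_{s=(i-1)L+k}^{iL-1}\iota_k\circ\sigma^s .
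\]
Let $\T_{i,Z}$ be the set of words with $Q_{i,Z}(w)\ge2^{-L(\Hr+\eta)}$,
completed if necessary, in lexicographic order, to $\lceil2^{RL}\rceil$
words. For large $L$,
\[
2^{RL}\le|\T_{i,Z}|\le2^{L(\Hr+\eta)}.
\]
Let $\G$ be the event that $W_i\in\T_{i,Z}$ for all $i$ and that
$P_V(X_1^b)\le2^{-b(\Hr-\eta)}$. By~\eqref{eq:erg}, applied to $\iota$ and
$\iota_k$, the probability that $\sigma^{-s}\omega\in\G$ for all $s\in[2L]$
tends to one. By~\eqref{eq:erg} and~\eqref{eq:short} with $\kappa=RL$, we
also have $P(G<L)\to0$.

Now fix $v$ and a test $\psi$. Under the uniform law on the product of the
$C$ sets $\T_{i,z}$, the blocks are independent, each with min-entropy at
least $RL$. By Facts~\ref{f:biw} and~\ref{f:walk}, the set $\B(\psi,\eps)$
occupies a fraction at most $2^{-c_1L}+2\cdot2^{-c_0\eps^2t}$ of this product.
The product has at most $2^{b(\Hr+\eta)}$ elements, and each word of $\G_v$
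has probability at most $2^{-b(\Hr-\eta)}$. Thus, Lemma~\ref{lem:key} applies
with
\[
\beta=2^{2C\eta L}\bigl(2^{-c_1L}+2\cdot2^{-c_0\eps^2t}\bigr),
\]
which is exponentially small in $L$. The upper limit of the distance is
therefore at most $2\eps$. Since $U$ does not depend on $\eps$, the proof is
complete.
\end{IEEEproof}

Given $x_1^n$, set $L=\lceil\sqrt n\rceil$ and $n'=n-2r=n-o(n)$. We call
$x_1^{n'}$ the \emph{body} of the input and $x_{n'+1}^n$ its \emph{tail}. Let
$U_n$ be the string of Lemma~\ref{lem:seed}, computed from the tail as if its
positions were $1-r,\ldots,r$. By stationarity, for every ergodic source with
$\Hr>R$,
\begin{equation}\label{eq:Un}
d\bigl(U_n\,|\,X_{-\infty}^{n'},Z\bigr)\to0 .
\end{equation}

\begin{theorem}\label{thm:main}
For every $0<R<\log\alpha$ there are polynomial-time maps
$f_n:\A^n\to\{0,1\}^{\lfloor Rn\rfloor}$ such that
\[
\lim_{n\to\infty}d\bigl(f_n(X_1^n)\,\big|\,X_{-\infty}^0,Z\bigr)=0
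\]
for every ergodic source, with or without side information, for which
$\Hr>R$.
\end{theorem}
\begin{IEEEproof}
For large $n$, let $f_n(x_1^n)=\Ext(x_1^{n'},U_n)$, with $\Ext$ as in
Fact~\ref{f:ext}(ii) and $\eps=1/n$. It needs $O(\log^3n)$ seed bits, and
$k=Rn+O(\log^3n)$. Apply Lemma~\ref{lem:bulk} with $W=(X_{-\infty}^{n'},Z)$,
$Y=X_1^{n'}$, and $\Lambda=V$. The first term vanishes by~\eqref{eq:Un}, and
the last one by~\eqref{eq:chain} and~\eqref{eq:erg}, since $\Hr>R$.
\end{IEEEproof}

\begin{remark}
The map $f_n$ depends on neither the source nor the side information, and $Z$
includes the future of the side information. Theorem~\ref{thm:main} thus
provides privacy amplification without a seed against any jointly ergodic
eavesdropper. It also makes the output independent of the past even though
the source need not be mixing.
\end{remark}

\subsection{Sources of unknown entropy}
For the rest of this section there is no side information. We combine the
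seed $U_n$ with Elias's procedure, in the form given in~\cite{SW}.

Let $k_n=\lfloor\frac12\log_\alpha n\rfloor$. The \emph{type class} $T$ of
the body is the set of words of length $n'$ that have the same first $k_n$
symbols, and the same number of occurrences of each word of length $k_n+1$.
All words in $T$ end with the same $k_n$ symbols. Following the binary
expansion of $|T|$, split the lexicographic list of $T$ into subclasses whose
sizes are distinct powers of two. Let $\Lambda$ be the subclass containing
the body, let $2^\mu$ be its size, and let $Y\in\{0,1\}^\mu$ be the index of
the body in it. These quantities are computable in polynomial time from
Whittle's formula~\cite{Whi,SW}, as there are at most $\sqrt n$ states. The
number of subclasses in $\A^{n'}$ is $2^{O(\sqrt n\log n)}$.

\begin{lemma}\label{lem:elias}
For every ergodic source, both $\mu/n$ and $-\frac1n\log P(Y|\Lambda)$
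converge in probability to $\Hr$.
\end{lemma}
\begin{IEEEproof}
We have $P(Y|\Lambda)=P(X_1^{n'})/P(\Lambda)$. Since $\Lambda$ takes
$2^{o(n)}$ values, $\frac1n\log P(\Lambda)\to0$ in probability, and the
second claim follows from the Shannon--McMillan theorem. For $\eta>0$, at
most $2^{n(\Hr-\eta)+o(n)}$ bodies have $\mu\le n(\Hr-\eta)$, so, by the same
theorem, their total probability vanishes. Finally, let $Q$ be the Markov
approximation of fixed order $k$ to the source. Once $k_n\ge k$, it is
constant on $T$, so that $\mu\le\log|T|\le-\log Q(X_1^{n'})$. Divided by $n$,
the last quantity converges to $H(X_1|X_{1-k}^0)$, which tends to $\Hr$ as
$k\to\infty$.
\end{IEEEproof}

Fix $0<\gamma<\log\alpha$. For large $n$, the FVR $\F_n^\gamma$ is defined as
follows.

\emph{Procedure F\/}:
\begin{enumerate}
\item Compute $\Lambda$, $\mu$, and $Y$ from the body, and let
$m=\mu-\lceil\gamma n\rceil$. If $m\le0$, set $\M=1$ and stop.
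\item Compute $U_n$ from the tail, with $R=\gamma/2$.
\item Set $\M=2^m$ and output $\Ext(Y,U_n)$, where $\Ext$ is the surjective
extractor of Fact~\ref{f:ext}(ii) from $\mu$ bits to $m$ bits, with
$\eps=1/n$.
\end{enumerate}

\begin{theorem}\label{thm:fvr}
The FVR $\F_n^\gamma$ runs in polynomial time. For every stationary source,
ergodic or not,
\[
\lim_{n\to\infty}d(\F_n^\gamma)=0\quad\text{and}\quad
\lim_{n\to\infty}\frac{\E\log\M(X_1^n)}n\ge\Hr-\gamma .
\]
Moreover, $\F_n^\gamma$ is perfect for every finite memory source of order at
most $k_n$, whatever its initial distribution.
\end{theorem}
\begin{IEEEproof}
Assume first that the source is ergodic. By Lemma~\ref{lem:elias}, the
bounded variable $\frac1n\log\M$ converges in probability, and so in mean, to
$\max\{\Hr-\gamma,0\}$. If $\Hr<\gamma$, then
$d(\F_n^\gamma)\le P(\M>1)\to0$. Otherwise, \eqref{eq:Un} holds. The
extractor has threshold $k\le\mu-\gamma n/2$ for large $n$, and, by
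Lemma~\ref{lem:elias}, $P(Y|\Lambda)\le2^{-\mu+\gamma n/2}$ with probability
tending to one. Since $\Lambda$ determines $\M$, Lemma~\ref{lem:bulk} gives
$d(\F_n^\gamma)\to0$.

A general stationary source is a mixture of ergodic ones, and its entropy
rate is the average of theirs~\cite{Gray}. Both claims follow by bounded
convergence, using the convexity of $d(\F_n^\gamma)$.

For a source of order at most $k_n$ and a fixed tail, all bodies in a type
class give inputs of equal probability. Given $\Lambda$ and the tail, $Y$ is
therefore uniform and $U_n$ is fixed. A surjective linear image of $Y$ is
uniform as well.
\end{IEEEproof}

\begin{corollary}\label{cor:vfr}
For every $\gamma>0$ there is a polynomial-time VFR with $m$ output bits such
that, as $m\to\infty$, for every ergodic source with $\Hr>3\gamma$, the
distance to uniformity vanishes and the expected input length is at most
$m/(\Hr-3\gamma)+o(m)$.
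\end{corollary}
\begin{IEEEproof}
Read $n_0=\lceil\sqrt m\rceil$ symbols, compute $\mu$ from them, and let
$J=\lfloor\mu/(\gamma n_0)\rfloor-1$. If $J<1$, output zeros. Otherwise,
apply the map of Theorem~\ref{thm:main} with rate $J\gamma$ to the next
$\lceil m/(J\gamma)\rceil$ symbols, and keep $m$ bits. The input length is
always $O(m)$. By Lemma~\ref{lem:elias}, $\Hr-3\gamma<J\gamma<\Hr$ with
probability tending to one. There are finitely many such values of $J$, and,
for each of them, Theorem~\ref{thm:main} holds conditionally on the past,
which determines $J$.
\end{IEEEproof}

\subsection{The entropy rate is not attainable}
We now show that $\gamma$ cannot be replaced by zero. Fix $0<\eps\le1/10$.
Let $\mathcal K$ be the set of conditional distributions
$q(x_1|x_{-\infty}^0)$, or \emph{kernels}, that are continuous in the product
topology and take values in $[(1-\eps)/\alpha,(1+\eps)/\alpha]$. With the
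supremum metric, $\mathcal K$ is complete. Each $q\in\mathcal K$ is the
kernel of at least one ergodic source: the stationary sources with kernel $q$
form a nonempty compact convex set, whose extreme points are ergodic
(see~\cite{Kea}).

Call a sequence of FVRs \emph{efficient} if, for every stationary finite
memory source with positive transition probabilities and every $\eta>0$,
\[
P\bigl(\log\M(X_1^n)\ge n(\Hr-\eta)\bigr)\to1 .
\]

\begin{theorem}\label{thm:generic}
For every efficient sequence $(\F_n)$, there is a dense $G_\delta$ subset of
$\mathcal K$ such that every stationary source with a kernel in this subset
satisfies $\limsup_{n\to\infty}d(\F_n)=1$.
\end{theorem}

The idea is that a small perturbation, with long memory, can lower the
entropy rate without being visible in a sample of length $n$. The FVR then
outputs more bits than the sample contains. Related arguments rule out
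universal redundancy rates in compression~\cite{Shi}. The following lemma is
proved in Appendix~\ref{app:perturb}.

\begin{lemma}\label{lem:perturb}
Let $(\F_n)$ be efficient, and let $q$ be a finite memory kernel with values
in $((1-\eps)/\alpha,(1+\eps)/\alpha)$. For every sufficiently small $\eta>0$
there are finite memory kernels $q_n\in\mathcal K$, within $\eta$ of $q$,
such that the distance $d(\F_n)$ under the stationary source with kernel
$q_n$ tends to one.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:generic}]
Let $O_j$ be the interior of the set of kernels for which there is an
$n\ge j$ such that all stationary sources with that kernel have
$d(\F_n)>1-1/j$. By Baire's theorem, it suffices to show that $O_j$ is dense.
The kernels $q$ of Lemma~\ref{lem:perturb} are dense in $\mathcal K$, so we
only need to show that $q_n\in O_j$ for large $n$.

Fix $n\ge j$ for which the distance in the lemma exceeds $1-1/(2j)$. Consider
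any stationary source whose kernel is within $\delta$ of $q_n$. Starting from
its past at time $-N$, run a chain with kernel $q_n$, coupled with the source
step by step. The two disagree by time $n$ with probability at most
$(N+n)\alpha\delta$. As $N\to\infty$, the law of the chain at times
$1,\ldots,n$ tends to its stationary law, uniformly in the starting state.
Choosing $N$ and then $\delta$, we can make the two laws of $X_1^n$ closer
than $1/(4j)$. Since $d(\F_n)$ is $2$-Lipschitz, $q_n\in O_j$.
\end{IEEEproof}

\begin{corollary}\label{cor:gap}
No sequence of FVRs with $\M\le\alpha^n$ satisfies both $d(\F_n)\to0$ and
$\frac1n\E\log\M(X_1^n)\to\Hr$ for all ergodic sources.
\end{corollary}
\begin{IEEEproof}
If $d(\F_n)\to0$, then~\eqref{eq:count}, with $\T$ a typical set, shows that
$P(\log\M\ge n(\Hr+\eta))\to0$ for all $\eta>0$. As $\frac1n\log\M$ is
bounded and its mean tends to $\Hr$, it converges to $\Hr$ in probability.
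The sequence is thus efficient, contradicting Theorem~\ref{thm:generic}.
\end{IEEEproof}

\begin{remark}
The same argument shows that the twice-universal FVR of~\cite{SW} is
efficient. It is analyzed there for a fixed initial state, but a change of
initial distribution multiplies probabilities by a bounded factor. That FVR
therefore fails on a generic source in $\mathcal K$. On the other hand,
vanishing normalized divergence is compatible with the entropy
rate~\cite{VKV}, so the two criteria have different universal limits.
\end{remark}

\section{Uniform guarantees}\label{sec:uniform}

\subsection{Formal definition}
Let $0<h<\log\alpha$, and let $\mathcal S(\ell,h)$ be the class of stationary
sources, with side information and not necessarily ergodic, for which
\begin{equation}\label{eq:block}
P_V(w)\le2^{-h\ell}\quad\text{for all }w\in\A^\ell,\text{ almost surely.}
\end{equation}
With $\alpha=2$, $\ell=1$, and no side information, these are the stationary
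Santha--Vazirani sources. For $1\le\ell\le n$, define the minimax distance
\[
\Delta_n(\ell,m)=\min_{f:\A^n\to\{0,1\}^m}\ \sup_{\mathcal S(\ell,h)}
d\bigl(f(X_1^n)\,|\,V\bigr).
\]
The implied constants below depend only on $\alpha$, $h$, and the rate $R$.

\subsection{Upper bounds}
Under~\eqref{eq:block}, the block at the start of a cell has entropy however
atypical its location, so we can take $b$ much smaller than $L$.

\begin{theorem}\label{thm:upper}
Let $0<R<h$, $n\ge2$, and $m=\lfloor Rn\rfloor$. Then
\begin{equation}\label{eq:upper}
\Delta_n(\ell,m)=O\Bigl(\sqrt{\frac{(\ell+\log n)\log n}{n}}\Bigr).
\end{equation}
Moreover, there is a polynomial-time map $f:\A^n\to\{0,1\}^m$ that satisfies,
for all sources in $\mathcal S(\ell,h)$,
\begin{equation}\label{eq:explicit}
d\bigl(f(X_1^n)\,|\,V\bigr)=O\bigl(\sqrt\ell\;n^{-1/4}\log^4n\bigr).
\end{equation}
\end{theorem}
\begin{IEEEproof}
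In each case, we may assume that the expression inside $O(\cdot)$ is smaller
than a constant of our choice. In particular, $n$ is large. Let $a$ be the
least multiple of $\ell$ with $ha\ge4\log n$, so that $a=O(\ell+\log n)$.
Every word of length $a$ has conditional probability at most $n^{-4}$ given
its past and $Z$, and~\eqref{eq:short} gives $P(G<L)\le1/n$ for $L\le n$.

Take $L=\lfloor cn/\log n\rfloor$. In both constructions below,
$b=O(n/\log n)$. Since $B=O(\log n)$, a small constant $c$ ensures that
$2r+\ell\le(h-R)n/(2h)$. The body $X_1^{n'}$, where $n'=n-2r$, then has
min-entropy at least $h(n'-\ell)\ge(h+R)n/2$ given $V$. We output
$\Ext(X_1^{n'},U)$, where $\Ext$ has error $1/n$ and a seed of $u$ bits, and
$U$ is computed from the tail by~\eqref{eq:U}. Apply Lemma~\ref{lem:key},
with $\G$ the whole space, and Lemma~\ref{lem:bulk}. The distance of the
output is $2\eps+O(1/n)$, provided that, for almost every $v$ and all tests,
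\begin{equation}\label{eq:need}
P_v(\B(\psi,\eps))\le n^{-3}.
\end{equation}
It remains to choose $\Phi$.

For~\eqref{eq:upper}, take $\Ext$ from Fact~\ref{f:ext}(i), so that
$u=O(\log n)$. Let $b$ be the least multiple of $\ell$ with
$hb\ge u+6\log n$. By the same fact, there is a strong
$(k,\eps/2)$-extractor $\Phi$ with $t\le L$, $\eps=\Theta(\sqrt{b/L})$, and
an integer $k\le u+\log n+O(1)$. A bad set has fewer than $2^k$ elements.
Otherwise, the uniform law on it would have min-entropy at least $k$, while
the test would have mean above $\eps$ on the output. Hence,
$P_v(\B(\psi,\eps))\le2^{k-hb}$, which implies~\eqref{eq:need}.

For~\eqref{eq:explicit}, take $\Ext$ from Fact~\ref{f:ext}(ii), so that
$u=O(\log^3n)$. Let $b=ua$; recall that $\ell\le\sqrt n$ in this case. Let
$t$ be the largest power of four not exceeding $L$. We use a small-bias code
from~\cite{AGHP}. Identify $i\in[t]$ with a pair $(y,z)$ of elements of the
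field of size $\sqrt t$. For $w\in\A^a$, let $g_w$ be the polynomial whose
coefficients are the bits of $w$, and let $e_i(w)=\mathrm{Tr}(z\,g_w(y))$,
where $\mathrm{Tr}$ is the trace to $\mathbb F_2$. For $w\ne w'$,
\[
\frac1t\sum_i(-1)^{e_i(w)+e_i(w')}\le\delta,\qquad
\delta=\frac{a\lceil\log\alpha\rceil}{\sqrt t},
\]
since the left-hand side is the fraction of points $y$ with
$g_w(y)=g_{w'}(y)$. Suppose that, for some $\lambda\in[-1,1]^t$, there are
$K\ge1$ words with $\frac1t\sum_i\lambda_i(-1)^{e_i(w)}>\sqrt{2\delta}$.
Summing over these words and using the Cauchy--Schwarz inequality gives
$2\delta K^2<K+\delta K^2$. Thus, $K<1/\delta\le\sqrt n$.

Split a word of $\A^b$ into blocks $w_1,\ldots,w_u$ of length $a$, and let
$\Phi(w_1\ldots w_u,i)=(e_i(w_1),\ldots,e_i(w_u))$. By averaging out one bit
at a time, each function of a test can be written as
\[
\psi_i(s_1,\ldots,s_u)=\sum_{j=1}^u(-1)^{s_j}\lambda_{i,j}(s_1,\ldots,s_{j-1}),
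\]
with $|\lambda_{i,j}|\le1$. Let $\eps=u\sqrt{2\delta}$. If
$w_1\ldots w_u\in\B(\psi,\eps)$, then, for some $j$, the block $w_j$ lies in
a set of fewer than $\sqrt n$ words that is determined by
$w_1,\ldots,w_{j-1}$. This has probability at most $u\sqrt n\,n^{-4}$,
proving~\eqref{eq:need}. Finally, $\eps=O(\sqrt\ell\,n^{-1/4}\log^4n)$.
\end{IEEEproof}

\subsection{A lower bound}
To show that~\eqref{eq:upper} is nearly tight, we apply the random test
method of~\cite{RT} to the cyclic shifts of a word, and turn the resulting
set of words into a stationary source. We need the following estimate, proved
in Appendix~\ref{app:anti}.

\begin{lemma}\label{lem:anti}
Let $c_1,c_2,\ldots$ be positive integers with sum $2n$, let
$\xi_1,\xi_2,\ldots$ be independent fair signs, and let $\nu$ be even, with
$2\le\nu\le16n$. Then $\sum_ic_i\xi_i\ge\frac14\sqrt{n\nu}$ with probability
at least $2^{-2\nu-1}$.
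\end{lemma}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$, depending only on $\alpha$ and $h$, such that
\[
\Delta_n(\ell,m)\ge c\sqrt{\ell/n}
\]
whenever $1\le\ell\le n$ and $m\ge\log n+13$. The bound holds already for the
unconditional distance and for ergodic sources without side information.
\end{theorem}
\begin{IEEEproof}
Fix $f$. Let $\kappa=\frac1{16}\min\{1,\log\alpha-h\}$ and
$\nu=2\lceil\kappa\ell\rceil$. For $\phi:\{0,1\}^m\to\{-1,1\}$, with mean
$\bar\phi$, and $x,y\in\A^n$, define
\[
A(x,y)=\sum_{j=0}^{n-1}\phi\bigl(f((xy)_{j+1}^{j+n})\bigr).
\]
Let $\Gamma$ be the symmetric set of pairs for which
$A(x,y)+A(y,x)\ge\frac14\sqrt{n\nu}$. Choose $\phi$ uniformly at random.
Applying Lemma~\ref{lem:anti} to the multiplicities of the $2n$ values of $f$
involved, we see that each pair is in $\Gamma$ with probability at least
$2^{-2\nu-1}$. By Hoeffding's inequality, since $2^m\ge2^{13}n$,
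\[
P\bigl(\bar\phi>\tfrac1{32}\sqrt{\nu/n}\bigr)\le e^{-4\nu}\le2^{-2\nu-2}.
\]
We can thus fix $\phi$ such that $\bar\phi\le\frac1{32}\sqrt{\nu/n}$ and
$\Gamma$ contains a fraction at least $2^{-2\nu-2}$ of all pairs.

For $\theta\ge0$, let $\Pi_\theta$ be the mixture of the uniform law on all
pairs and the uniform law on $\Gamma$, with weights in the ratio $1:\theta$.
Being symmetric and positive, $\Pi_\theta$ is the law of two consecutive
states of a stationary irreducible Markov chain on $\A^n$. Concatenate the
states of this chain, and shift the result by an independent uniform phase in
$[n]$. This defines an ergodic source $P_\theta$. Note that $P_0$ is the
uniform memoryless source, which is in $\mathcal S(\ell,h)$.

Take $\theta=(2^{4\kappa}-1)/64$. The ratio of any two values of $\Pi_\theta$
is at most
\[
1+\theta2^{2\nu+2}\le1+(2^{4\kappa}-1)2^{4\kappa\ell}\le2^{8\kappa\ell}.
\]
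Hence, given the phase and the past, any $j$ further symbols within a state
have probability at most $2^{8\kappa\ell}\alpha^{-j}$. A window of length
$\ell$ meets at most two states, so each of its values has conditional
probability at most $2^{16\kappa\ell}\alpha^{-\ell}\le2^{-h\ell}$. Averaging
over the phase shows that $P_\theta\in\mathcal S(\ell,h)$.

Let $b_\theta$ be the mean of $\phi(f(X_1^n))-\bar\phi$ under $P_\theta$. By
symmetry, $b_\theta+\bar\phi$ is the mean of $(A(x,y)+A(y,x))/(2n)$ under
$\Pi_\theta$. Therefore,
\[
(1+\theta)b_\theta-b_0\ge\theta\Bigl(\frac18-\frac1{32}\Bigr)\sqrt{\nu/n}.
\]
As $\nu\ge2\kappa\ell$, one of $|b_0|$ and $|b_\theta|$ is
$\Omega(\sqrt{\ell/n})$. Under the corresponding source, the distance of
$f(X_1^n)$ to uniformity is at least half of this quantity.
\end{IEEEproof}

\begin{remark}
For stationary Santha--Vazirani sources and any fixed rate below $h$, the
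minimax distance lies between constant multiples of $1/\sqrt n$ and
$(\log n)/\sqrt n$. At the other extreme, $\ell=n$, Theorem~\ref{thm:lower}
shows that the convergence in Theorem~\ref{thm:main} cannot be uniform over
the ergodic sources of entropy rate at least $h$, even for outputs of only
$\log n+O(1)$ bits. Three questions remain open: whether the logarithmic
factor in~\eqref{eq:upper} is needed, whether the exponent $1/4$
in~\eqref{eq:explicit} can be raised to $1/2$ in polynomial time, and whether
Theorem~\ref{thm:main} extends to quantum side information.
\end{remark}

\appendices
\section{Proof of Lemma~\ref{lem:cells}}\label{app:cells}
In Step 1, at most $(2L-2)(a-1)<p$ points are excluded, so $z_i$ exists. By
its choice, neighbors $i,j$ of the same color have $f_i=f_j$. Two neighbors
that survive round $s$ have the same $s$th color bit, since otherwise one of
them would have been removed. Thus, neighbors that survive all rounds satisfy
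$x_i^{i+a-1}=x_j^{j+a-1}$.

An integer removed in a round has a neighbor that survives that round. By
induction, every integer is within $B(L-1)$ of a final survivor. Hence, the
survivors are unbounded in both directions, and consecutive survivors differ
by at most $2BL$. Step 3 produces cells shorter than $2L$. It produces a cell
shorter than $L$ only when that cell is the whole interval between two
survivors that are neighbors, which proves the claim on short cells.

All steps commute with the shift. The cell containing $1$ is determined by
the survivors within $2BL$ of $1$. Survival of $i$ is determined by the
colors within $B(L-1)$ of $i$, and the color of $j$ by $x_{j-L+1}^{j+L+a-2}$.
Altogether, only $x_{1-r_0}^{r_0}$ is read. Since $p=O(La+\alpha)$, the
running time is polynomial. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:perturb}}\label{app:perturb}
Let $k$ be the order of $q$, and let $\Hr$ be the entropy rate of its
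stationary source. Let $\chi:\A\to\{-1,0,1\}$ equal $1$ and $-1$ on two fixed
symbols, and $0$ elsewhere. Take $\eta$ so small that the kernels
$q\pm\eta\chi$ belong to $\mathcal K$. Let $\ell=\lceil\sqrt n\rceil\ge k$.
For $\xi:\A^\ell\to\{-1,1\}$, define a kernel of order $\ell$ by
\[
q_\xi(x|s)=q(x|s)+\eta\,\xi(s)\chi(x),\qquad s\in\A^\ell .
\]
We will show that some $q_\xi$ can serve as $q_n$.

First, let $N=\ell\lceil\ell(1-\eps)^{-\ell}\rceil$. Two chains with the same
kernel in $\mathcal K$, of order at most $\ell$, can be coupled so that they
emit the same symbol with probability at least $1-\eps$ at each step. They
coalesce after $\ell$ consecutive agreements. Consequently, whatever the
state at time $-N$, the law of $X_1^n$ is within
$(1-(1-\eps)^\ell)^{N/\ell}\le e^{-\ell}$ of the stationary one.

Next, consider two processes, both started at time $-N$ from a uniform state
in $\A^\ell$. In the first, $\xi$ is uniformly random and the kernel is
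$q_\xi$. In the second, a fresh fair sign $\xi_i$ is drawn at each time $i$,
and $X_i$ has law $q(\cdot|X_{i-k}^{i-1})+\eta\xi_i\chi$. Revealing $\xi(s)$
at the first visit to $s$, we can couple the processes so that their symbols
and signs agree until a state in $\A^\ell$ is repeated. Each symbol has
conditional probability at most $(1+\eps)/\alpha$. Thus, the states at two
given times coincide with probability at most $((1+\eps)/\alpha)^\ell$, and a
repetition occurs by time $n$ with probability at most
\[
(N+n)^2\Bigl(\frac{1+\eps}{\alpha}\Bigr)^\ell=o(1),
\]
because $(1+\eps)(1-\eps)^{-2}<2\le\alpha$.

In the second process, $X$ alone is a chain with kernel $q$. Moreover,
$(X_{i-k}^i,\xi_i)$ is an irreducible finite Markov chain that does not
depend on $n$. By the law of large numbers,
\[
-\frac1n\sum_{i=\ell+1}^n
\log\bigl(q(X_i|X_{i-k}^{i-1})+\eta\xi_i\chi(X_i)\bigr)
\]
converges in probability to the stationary conditional entropy of $X_1$ given
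its past and $\xi_1$. By strict concavity of entropy, this limit is
$\Hr-3\delta$ for some $\delta>0$. Since $(\F_n)$ is efficient, we also have
$\log\M(X_1^n)\ge n(\Hr-\delta)$ with probability tending to one.

Let $\T_\xi$ be the set of words $x_1^n$ with
\[
\prod_{i=\ell+1}^nq_\xi(x_i|x_{i-\ell}^{i-1})\ge2^{-n(\Hr-2\delta)},
\]
so that $|\T_\xi|\le\alpha^\ell2^{n(\Hr-2\delta)}$. By the couplings above,
the event
\[
\bigl\{X_1^n\in\T_\xi,\ \M(X_1^n)\ge2^{n(\Hr-\delta)}\bigr\}
\]
has probability $1-o(1)$ under the stationary source with kernel $q_\xi$, on
average over $\xi$, and hence for some $\xi$. For this $\xi$,
\eqref{eq:count} yields $d(\F_n)\ge1-o(1)-\alpha^\ell2^{-n\delta}$, which
tends to one. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:anti}}\label{app:anti}
Suppose that the $\nu$ largest coefficients (or all of them, if there are
fewer) have sum at least $n$. With probability at least $2^{-\nu-1}$, their
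signs are all positive and the remaining terms have a nonnegative sum. The
total is then at least $n\ge\frac14\sqrt{n\nu}$.

Otherwise, the remaining coefficients are each below $n/\nu$ and have sum
above $n$. From them, we can greedily form $\nu/2$ disjoint groups, each with
sum in $[n/\nu,2n/\nu)$. The signed sum $Y$ of a group is symmetric, and
satisfies $\E Y^2\ge n/\nu$, since the coefficients are integers, and
$\E Y^4\le3(\E Y^2)^2$. By the Paley--Zygmund inequality,
$Y\ge\frac12\sqrt{n/\nu}$ with probability at least $3/32>2^{-4}$. With
probability at least $2^{-2\nu-1}$, this happens in all groups, and the
ungrouped terms have a nonnegative sum. The total is then at least
$\frac14\sqrt{n\nu}$. \hfill\IEEEQED

\end{document}
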